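\documentclass[aip,pof,reprint,onecolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Threshold and diffraction angle of cross-waves above an immersed plate of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The cross-waves excited by a vertically oscillating immersed plate have been observed to travel at about $20^\mathrm{o}$ to the plate, almost independently of the frequency and of the forcing. We give a linear theory of this instability that keeps the finite length $L$ of the plate. For a thin, tall plate the threshold is set by the norm of a half-order integral operator, and is obtained in closed form to within 18\% for any damping. It remains finite in an inviscid fluid, where it scales as $L^{-1/2}$. The critical mode is unique, exactly subharmonic, and stationary along the plate near its center. Its far field consists of two circular waves centered on the ends of the plate, so that at a distance $x$ from the center the angle is given by $\tan\theta \simeq 2x/L$. Over the published field of view this law gives $20$--$23^\mathrm{o}$, against $19$--$23^\mathrm{o}$ measured, whereas the same model with an infinite plate gives $7^\mathrm{o}$.
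\end{abstract}

\maketitle

\section{Introduction}

A wavemaker driven strongly enough produces waves at half its frequency, with crests that meet it nearly at right angles. These cross-waves, known since Faraday,\cite{Faraday} were explained as a parametric resonance by Garrett.\cite{Garrett} In a long channel their envelope obeys a Schr\"odinger equation, in which the wavemaker enters as a boundary condition.\cite{Mahony,Jones,MilesBecker} The viscous threshold of this problem was analyzed by Bernoff {\it et al.}\cite{Bernoff}

At capillary frequencies the forcing extends over several wavelengths. Tinao {\it et al.}\cite{Tinao} added a distributed forcing to the envelope equation. Perez-Gracia {\it et al.}\cite{PG} showed that the oscillating bulk flow acts as a nonuniform Faraday forcing, and obtained thresholds and oblique patterns in horizontally vibrated containers. An extension to submerged solids was announced in a conference abstract.\cite{PGabs} To our knowledge, none of these theories lets the waves escape past the ends of the wavemaker.

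In the experiment of Moisy {\it et al.}\cite{Moisy} the wavemaker is a plate immersed in open water. The pattern is staggered, and was described as two plane waves inclined at $19$--$23^\mathrm{o}$ to the plate. This angle was attributed to a triad whose third wavevector is set by the width of the forced region. As the authors noted, that argument needs an adjusted length and predicts a decrease of the angle with frequency that is not observed. It gives no threshold. It also treats the plate as infinite, although a ray leaving one end of the 240~mm plate at $20^\mathrm{o}$ crosses the mid-plane only 44~mm from the plate, well inside the 70~mm field of view.

In this paper we solve the stability problem for a plate of finite length. We obtain the threshold, Eq.~(\ref{eq:Gc}), the critical mode, Eq.~(\ref{eq:mode}), and the angle, Eq.~(\ref{eq:angle}). The angle turns out to be a diffraction angle, fixed by the position of the observer relative to the ends of the plate. We borrow the nonuniform Faraday forcing from Ref.~\onlinecite{PG}, the feedback between counter-propagating waves from the theory of backward-wave oscillators,\cite{Kroll,Harris} and the notion of an edge-diffracted wave from optics.\cite{Keller} The envelope equations are derived by formal asymptotics in Sec.~\ref{sec:form}. The results of Sec.~\ref{sec:cw} are proved for these equations, and Sec.~\ref{sec:comp} compares them with the measurements.

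\section{Formulation}
\label{sec:form}

\subsection{The immersed wavemaker}

The plate occupies $|x|<w/2$, $|y|<L/2$, $-H<z<-h$, with $H=h+d$, and is displaced vertically by $a_0\cos\omega t$. The water is deep, with dispersion relation $\Omega^2(K)=gK+\gamma K^3/\rho$. The subharmonic waves have frequency $\sigma=\omega/2$, wavenumber $k$ given by $\Omega(k)=\sigma$, and group velocity $c=\Omega'(k)$. We work to first order in $a_0$, and assume
\begin{equation}
w\ll h,\qquad kh\gg1,\qquad H\ll L .
\label{eq:hyp}
\end{equation}

At the surface, the flow forced by the plate contains wavenumbers $K\lesssim 1/h$. For each of them the linear surface condition reads $K\phi_0=[\Omega^2(K)/\omega^2]\,\partial_z\phi_0$. Since $\Omega^2(K)/\omega^2\le K/4k\ll1$, it reduces to $\phi_0=0$ at $z=0$.

A thin plate moving at velocity $U$ is equivalent to a line source of strength $wU$ on its upper edge and an equal sink on its lower edge. A unit source at depth $h$, together with its negative image, gives the vertical surface velocity
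$$
P_h(x)=\frac{h}{\pi(x^2+h^2)},\qquad \int P_h\,dx=1 .
$$
The forced elevation is therefore $\zeta=\zeta_0\cos\omega t$, with
\begin{equation}
\zeta_0=a_0w\,[P_h(x)-P_H(x)]\quad\mbox{for } |y|<L/2,
\label{eq:z0}
\end{equation}
and $\zeta_0=0$ beyond the ends. We have neglected the rounding of the ends, which takes place over distances small compared with $L$. The radiated longitudinal wave and the direct scattering of subharmonic waves by the plate are exponentially small in $kh$, and are also dropped.

\subsection{Envelope equations}

Let $\eta$ be the disturbance of the elevation, and $\phi$ the disturbance of the potential evaluated on the moving surface. To first order in $\zeta$, the linearized water-wave equations are\cite{Lannes,CraigSulem}
\begin{align*}
\eta_t+\nabla\cdot({\bf u}_0\eta)&=|\nabla|\phi-\nabla\cdot(\zeta\nabla\phi)-|\nabla|(\zeta|\nabla|\phi),\\
\phi_t+{\bf u}_0\cdot\nabla\phi&=-(g+\zeta_{tt})\eta+(\gamma/\rho)\nabla^2\eta ,
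\end{align*}
where ${\bf u}_0$ is the horizontal surface velocity of the forced flow.

The dominant coupling is the term $\zeta_{tt}\eta$. The terms in ${\bf u}_0$ are smaller by a factor $1/kh$, because $\phi_0$ nearly vanishes at the surface. The last two terms of the first equation couple wavevectors ${\bf k}_1$ and ${\bf k}_2$ with the weight ${\bf k}_1\cdot{\bf k}_2-k_1k_2=O(h^{-2})$, and are smaller by $(kh)^{-2}$. We are left with
\begin{equation}
\eta_{tt}+\Omega^2(|\nabla|)\,\eta=k\omega^2\zeta_0\cos(\omega t)\,\eta .
\label{eq:mathieu}
\end{equation}

We write $\eta=\mathrm{Re}\,[(Ae^{iky}+Be^{-iky})e^{-i\sigma t}]$, with slowly varying $A$ and $B$. Acting on these envelopes, $\Omega\simeq\sigma\mp ic\,\partial_y-(c/2k)\,\partial_x^2$. Weak dissipation is included through $\beta=1/\Lambda$, where $\Lambda$ is the attenuation length of a free wave of frequency $\sigma$. The resonant terms of Eq.~(\ref{eq:mathieu}) give
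$$
c^{-1}A_t+\beta A+A_y-\frac{i}{2k}A_{xx}=iV\bar B,\qquad
c^{-1}B_t+\beta B-B_y-\frac{i}{2k}B_{xx}=iV\bar A ,
$$
where $V=k\sigma\zeta_0/c$, that is,
\begin{equation}
V=v\,(P_h-P_H),\qquad v=\frac{k\sigma a_0w}{c}.
\label{eq:V}
\end{equation}

This system is linear in $A$ and $C=i\bar B$. Modes proportional to $e^{c(s-\beta)t}$ satisfy
\begin{equation}
(s+M)A=VC,\qquad (s-M)C=VA,\qquad M=\partial_y-\frac{i}{2k}\partial_x^2 ,
\label{eq:sys}
\end{equation}
and grow if $\mathrm{Re}\,s>\beta$. No wave comes in from outside, so $A=0$ at $y=-L/2$ and $C=0$ at $y=L/2$. With these conditions, $(s+M)^{-1}$ has the kernel
\begin{equation}
G(x-x',r)=e^{-i\pi/4}\sqrt{\frac k2}\;\frac{e^{-sr}}{\sqrt{\pi r}}\;e^{ik(x-x')^2/2r},\qquad r=y-y'>0 .
\label{eq:G}
\end{equation}
The kernel of $(s-M)^{-1}$ is the same with $i\to-i$ and $r=y'-y>0$. For real $s$ the two operators are adjoint.

\section{Cross-waves}
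\label{sec:cw}

\subsection{Cross-wave threshold}
\label{sec:thr}

On square-integrable functions of $y\in(-L/2,L/2)$ we introduce
$$
I_sf(y)=\int_{-L/2}^{y}\frac{e^{-s(y-y')}}{\sqrt{\pi(y-y')}}f(y')\,dy',\qquad
J_sf(y)=\int_{-L/2}^{y}e^{-s(y-y')}f(y')\,dy' .
$$
Both operators are compact, since their kernels are integrable. We write $I=I_\beta$ and $N=\|I\|$, and denote the transpose by $T$.

The singular functions of $J_\beta$ solve $-f''+\beta^2f=Q^2f$, with $f=0$ at $y=-L/2$ and $f'+\beta f=0$ at $y=L/2$. Hence $\|J_\beta\|=1/Q$, where
\begin{equation}
Q=\sqrt{\beta^2+q^2},\qquad q\cot qL=-\beta,\qquad \frac{\pi}{2L}\le q<\frac{\pi}{L}.
\label{eq:Q}
\end{equation}
This is the threshold of the one-dimensional backward-wave oscillator.\cite{Kroll,Harris} It combines dissipation with the loss through the ends.

We first show that, for any profile $V(x)$, a mode with $\mathrm{Re}\,s\ge\beta$ can exist only if
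\begin{equation}
\max|V|\ge Q\qquad\mbox{and}\qquad \int|V|\,dx\ \ge\ v_c\equiv\frac1N\sqrt{\frac2k}.
\label{eq:nec}
\end{equation}
Fresnel propagation conserves $\int|A|^2dx$, so $(s\pm M)^{-1}$ have norm at most $\|J_\beta\|$. This gives the first condition. For the second, set $v_1=\int|V|dx$ and $n_A^2(y)=\int|V||A|^2dx$, and define $n_C$ in the same way. Since $|G|$ does not depend on $x-x'$, the Cauchy--Schwarz inequality gives
$$
n_A\le v_1\sqrt{k/2}\;I\,n_C,\qquad n_C\le v_1\sqrt{k/2}\;I^Tn_A .
$$
Taking norms yields $v_1\sqrt{k/2}\,N\ge1$.

The second bound is attained by the line source $V=v\,\delta(x)$, which describes a shallow, tall plate (see Sec.~\ref{sec:depth}). In this case the values $A_0(y)$ and $C_0(y)$ on $x=0$ satisfy
\begin{equation}
A_0=e^{-i\pi/4}v\sqrt{k/2}\;I_sC_0,\qquad C_0=e^{i\pi/4}v\sqrt{k/2}\;I_s^TA_0 .
\label{eq:line}
\end{equation}
Let $R$ be the reflection $y\to-y$, so that $I^T=RIR$. The operator $IR$ is symmetric, and its square $II^T$ has a strictly positive kernel. By Jentzsch's theorem,\cite{Jentzsch} the norm of a compact symmetric operator with such a kernel is a simple eigenvalue, with a positive eigenfunction. Thus $II^T\alpha=N^2\alpha$ with $\alpha>0$. The function $IR\alpha$ is a positive eigenfunction for the same eigenvalue, so
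\begin{equation}
IR\,\alpha=N\alpha .
\label{eq:alpha}
\end{equation}
It follows that $A_0=\alpha(y)$, $C_0=e^{i\pi/4}\alpha(-y)$ solves Eq.~(\ref{eq:line}) for $v=v_c$ and $s=\beta$. For real $s$ the norm $\|I_s\|$ decreases continuously to zero, so the same construction gives a growing mode for every $v>v_c$. The threshold is therefore exactly $v_c$.

No other mode is critical. Suppose that $v=v_c$ and $\mathrm{Re}\,s\ge\beta$. Equation~(\ref{eq:line}) implies $|A_0|\le N^{-2}II^T|A_0|$ pointwise, and the scalar product with $\alpha$ shows that this is an equality. This requires $s=\beta+i\varpi$ with $\varpi$ real, and requires $e^{i\varpi y}C_0$ and $e^{-i\varpi y}A_0$ to have constant phases. The first of these conditions gives $e^{i\varpi y}A_0$ a constant phase as well. Hence $\varpi=0$ and $A_0\propto\alpha$. The onset is exactly subharmonic, without slow modulation.

It remains to evaluate $N$. The identity $\int_0^r[t(r-t)]^{-1/2}dt=\pi$ gives $I^2=J_\beta$, so that $N^2\ge1/Q$. For an upper bound, we use $(\pi r)^{-1/2}=\pi^{-1}\int_0^\infty t^{-1/2}e^{-tr}dt$ to write
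$$
I=\frac1\pi\int_0^\infty t^{-1/2}J_{\beta+t}\,dt .
$$
Since $q$ increases with $\beta$, we have $\|J_{\beta+t}\|\le(Q^2+t^2)^{-1/2}$. Therefore
$$
N\le\frac{Q^{-1/2}}{\pi}\int_0^\infty\frac{dt}{\sqrt{t(1+t^2)}}=1.1803\ldots\times Q^{-1/2}.
$$
In terms of the acceleration $\Gamma=a_0\omega^2/g$, the threshold is
\begin{equation}
v_c=\chi\sqrt{\frac{2Q}{k}},\qquad
\Gamma_c=\chi\,\frac{2\omega c}{gkw}\sqrt{\frac{2Q}{k}},\qquad 0.847\le\chi\le1 ,
\label{eq:Gc}
\end{equation}
where $\chi=(N\sqrt Q)^{-1}$ depends only on $L/\Lambda$.

For $L\gg\Lambda$, the additional bound $N\le\beta^{-1/2}$ shows that $\chi\to1$. We then recover the square-root dependence on damping known for channels.\cite{Bernoff} Without dissipation, $v_c=\chi(\pi/kL)^{1/2}$ remains finite, because the waves leave through the ends and by diffraction.

\subsection{Finite depth effects}
\label{sec:depth}

The profile (\ref{eq:V}) of the plate changes sign and has zero mean, so its replacement by a line source needs justification. Let $\ell=(kQ)^{-1/2}$ and $\epsilon=(h/\ell)^{1/2}+\ell/H$. We show that for small $\epsilon$ the threshold of the plate is
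\begin{equation}
v=v_c\,[1+O(\epsilon)],
\label{eq:conv}
\end{equation}
uniformly in the damping. Throughout we take $v\le2v_c$ and $\mathrm{Re}\,s\ge\beta$.

Equation~(\ref{eq:sys}) reads $\psi=\mathcal GV\psi$. Here $\psi=(A,C)$, and $\mathcal G$ is the off-diagonal matrix of the operators $(s\pm M)^{-1}$, with $\|\mathcal G\|\le1/Q$. The lower edge contributes $W=vP_H\le v/\pi H$, so that $\|W\mathcal G\|\le\ell/H$. Modes therefore correspond to the eigenvalue $1/v$ of
$$
\mathcal T=P_h^{1/2}\,\mathcal G\,P_h^{1/2}-P_h^{1/2}\,\mathcal G\,(1+W\mathcal G)^{-1}W\,\mathcal G\,P_h^{1/2}.
$$

Consider the second term. The kernels of $\mathcal G\mathcal G^*$ and $\mathcal G^*\mathcal G$ are bounded in modulus by
$$
\min(L,1/2\beta)\;\sqrt{k/2}\;\,e^{-\beta|y-y'|}\,(\pi|y-y'|)^{-1/2},
$$
and $\min(L,1/2\beta)<3.2/Q$ by Eq.~(\ref{eq:Q}). Hence $\|P_h^{1/2}\mathcal G\|^2$ and $\|\mathcal GP_h^{1/2}\|^2$ are at most $6.4/(Qv_c)$. The second term thus has norm $O(\ell/H)/v_c$.

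In the first term we replace $G(\Delta,r)$, where $\Delta=x-x'$, by $G(0,r)$. The relative error is at most $\min(2,k\Delta^2/2r)$. Under the weight $P_h(x)P_h(x')$, the separation $\Delta$ has the density $P_{2h}(\Delta)\le2h/\pi\Delta^2$. The mean square of the relative error is therefore at most $(32/3\pi)\,h\,(k/r)^{1/2}$. Bounding the operator in $x$ by its Hilbert--Schmidt norm and integrating over $r$, we find that the replacement changes $\mathcal T$ in norm by at most a constant times
$$
h^{1/2}k^{3/4}\int_0^Lr^{-3/4}e^{-\beta r}dr=O\!\left[(h/\ell)^{1/2}\right]/v_c .
$$

What remains is the line-source operator of Eq.~(\ref{eq:line}). Its norm is at most $1/v_c$, and its largest eigenvalue at $s=\beta$ equals $1/v_c$. Thus no mode exists for $v<v_c[1-O(\epsilon)]$. For real $s$, the operator $\mathcal T$ is compact, self-adjoint and continuous in $s$, and it tends to zero as $s\to\infty$. If $v>v_c[1+O(\epsilon)]$, its largest eigenvalue exceeds $1/v$ at $s=\beta$, and so equals $1/v$ for some $s>\beta$. This proves Eq.~(\ref{eq:conv}). At fixed $L/\Lambda$ the largest eigenvalue is simple and isolated, so the steady mode also tends to that of the line source.

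For $h\ll\ell\ll H$ the threshold is therefore independent of the immersion depth. For any depth, the first condition in Eq.~(\ref{eq:nec}) gives
\begin{equation}
\Gamma_c\ge\frac{2\omega c}{gkw}\;\pi Qh\left(1+\frac hd\right).
\label{eq:deep}
\end{equation}

\subsection{Spatiotemporal structure of the critical mode}

We return to the line source and set $\kappa(r)=e^{-\beta r}(\pi r)^{-1/2}$. Let $Y=y+L/2$ be the distance from the end at which the wave $A$ starts. With a suitable origin for the carrier phase, Eqs.~(\ref{eq:G}) and (\ref{eq:alpha}) give
\begin{equation}
A(x,y)=\frac{e^{i\pi/8}}{N}\int_0^Y\kappa(r)\,e^{ikx^2/2r}\,\alpha(r-y)\,dr,\qquad B(x,y)=A(x,-y).
\label{eq:mode}
\end{equation}

We shall need $\alpha$ to be absolutely continuous up to the ends. To see this, note that
$$
(IRf)'(y)=\kappa(Y)f(L/2)-\int_0^Y\kappa(r)f'(r-y)\,dr .
$$
In the norm $\sup|f|+\int|f'|$, an operator of this form is thus bounded by $2\int|\kappa|$. Split $\kappa=\kappa_1+\kappa_2$, with $\kappa_2$ smooth and $2\int|\kappa_1|<N$, and split $I=I^{(1)}+I^{(2)}$ accordingly. Then $\alpha=(N-I^{(1)}R)^{-1}I^{(2)}R\alpha$. The function $I^{(2)}R\alpha$ is absolutely continuous, and the Neumann series converges both in this norm and in mean square. This proves the claim.

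Equation~(\ref{eq:alpha}) now shows that $\alpha(L/2)>0$, and that at the other end
$$
\alpha(y)\sim\frac{2\alpha(L/2)}{N}\sqrt{Y/\pi}\qquad(Y\to0).
$$
Each wave thus grows from zero at one end of the plate and leaves the other end with a finite amplitude. The pattern is purely propagative at the ends. Near the mid-plane $y=0$ the two amplitudes are equal, and
\begin{equation}
\eta\simeq2|A(x,0)|\,\cos ky\;\cos[\varphi(x)-\sigma t],\qquad\varphi=\arg A(x,0).
\label{eq:stag}
\end{equation}
This is a staggered pattern, stationary along $y$ and propagating along $x$, with the local angle $\theta=\varphi'(x)/k$. Since $\alpha$ is real, the wavenumber along the plate at $x=0$ is exactly $k$.

\subsection{Selection of the cross-wave angle}

Next to the plate, integrating Eq.~(\ref{eq:sys}) across $x=0$ gives $A_x(0^+,y)=ikv_cC_0$. In the mid-plane this becomes $A_x/A=kv_c(-1+i)/\sqrt2$, so the angle starts from
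\begin{equation}
\theta_0=\chi\sqrt{Q/k}.
\label{eq:th0}
\end{equation}
For an infinite plate, $A\propto\exp[(-1+i)\sqrt{k\beta}\,|x|]$. The angle then keeps the value $(k\Lambda)^{-1/2}$ at all distances, and the amplitude falls by a factor $e^{2\pi}$ per wavelength along $x$.

A finite plate behaves differently. Substituting $r=Y/\tau$ in Eq.~(\ref{eq:mode}), we obtain
$$
A=\frac{e^{i\pi/8}}{N}\sqrt{\frac Y\pi}\;\Phi(\xi),\qquad
\Phi(\xi)=\int_1^\infty p(\tau)\,e^{i\xi\tau}d\tau,\qquad \xi=\frac{kx^2}{2Y},
$$
with $p(\tau)=\tau^{-3/2}e^{-\beta Y/\tau}\alpha(Y/\tau-y)$. Because $\alpha$ is absolutely continuous, both $p$ and $\tau p$ have integrable derivatives, and both vanish at infinity. Integration by parts and the Riemann--Lebesgue lemma then give, as $\xi\to\infty$,
$$
\Phi=\frac{i\,p(1)}{\xi}\,e^{i\xi}\,[1+o(1)],\qquad
\Phi'=i\int_1^\infty\tau p\,e^{i\xi\tau}d\tau=-\frac{p(1)}{\xi}\,e^{i\xi}\,[1+o(1)].
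$$
The differentiation is legitimate because the second integral converges uniformly for $\xi$ away from zero. The coefficient $p(1)=e^{-\beta Y}\alpha(L/2)$ does not vanish, and therefore
\begin{equation}
A=e^{5i\pi/8}\,\frac{2\alpha(L/2)}{\sqrt\pi\,N}\;\frac{Y^{3/2}e^{-\beta Y}}{kx^2}\;e^{ikx^2/2Y}\,[1+o(1)] .
\label{eq:edge}
\end{equation}

The total phase $k(Y+x^2/2Y)$ is that of a circular wave centered on the end $y=-L/2$. Its origin is simple. The source of $A$ is proportional to $B$, which is still finite when it leaves the plate at that end. The source therefore stops abruptly there, and the discontinuity radiates. Since $\Phi'/\Phi\to i$, the directions of the two waves satisfy
\begin{equation}
\tan\theta^\pm\simeq\frac{x}{L/2\pm y},\qquad\mbox{so that}\qquad \tan\theta\simeq\frac{2x}{L}\quad\mbox{at } y=0 .
\label{eq:angle}
\end{equation}
The paraxial approximation does not distinguish $\theta$ from $\tan\theta$, and we have written the direction of the straight ray. From the phase accumulated between two distances $x_1$ and $x_2$ in the mid-plane, one measures the mean angle
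\begin{equation}
\tan\bar\theta\simeq\frac{x_1+x_2}{L}.
\label{eq:mean}
\end{equation}

These angles contain neither the frequency nor the damping. They also hold for the fastest growing mode above threshold, for which $\beta$ is replaced by $s$. The damping does control where they apply. The limit $\xi\to\infty$ is taken at fixed $L/\Lambda$, and the edge wave carries the factor $e^{-L/2\Lambda}$ in the mid-plane. It can be seen only if $L$ does not exceed a few attenuation lengths.

\section{Comparison with the measurements}
\label{sec:comp}

The reference configuration of Moisy {\it et al.}\cite{Moisy} has $w=5$~mm, $d=20$~mm, $h=4$~mm, $\gamma=60$~mN~m$^{-1}$ and a forcing frequency $f=40$~Hz. This gives $k=556$~m$^{-1}$ and $c=0.26$~m~s$^{-1}$. The attenuation length measured for free waves at 20~Hz is $\Lambda=120$~mm. For $L=240$~mm we find $Q=12.7$~m$^{-1}$ and $\ell=12$~mm, and the edge wave is attenuated by only $e^{-1}$ at the mid-plane.

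This configuration is at the margin of our assumptions, with $kh=2.2$, $h/\ell=0.34$, $\ell/H=0.5$ and $w/h=1.25$. The comparison below is an extrapolation of the asymptotic formulas, without a controlled error.

An infinite plate would give $\theta=(k\Lambda)^{-1/2}=7^\mathrm{o}$, and an attenuation length of $0.16$ wavelength along $x$. The measured values are about $20^\mathrm{o}$ and $0.7$ wavelength. For the finite plate we apply Eq.~(\ref{eq:mean}) between $x_1=(L/k)^{1/2}$, where $\xi=1$, and the border of the field of view, $x_2=70$~mm. The decay as $x^{-2}$ over this range corresponds to an apparent attenuation length $(x_2-x_1)/[2\ln(x_2/x_1)]$. The results are listed in Table~\ref{tab:1}.

\begin{table}[h]
\caption{Mean angle and apparent attenuation length for $L=240$~mm. Over the same range of frequencies, the measured angle is $19$--$23^\mathrm{o}$ and the measured attenuation length decreases from 35 to 18~mm.\label{tab:1}}
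\begin{ruledtabular}
\begin{tabular}{ccccc}
$f$ (Hz) & $k$ (m$^{-1}$) & $x_1$ (mm) & $\bar\theta$ & attenuation length (mm)\\
\hline
20 & 275 & 30 & $23^\mathrm{o}$ & 23\\
40 & 556 & 21 & $21^\mathrm{o}$ & 20\\
60 & 775 & 18 & $20^\mathrm{o}$ & 19
\end{tabular}
\end{ruledtabular}
\end{table}

The theory reproduces the size of the angle and its insensitivity to the frequency and to the forcing. A triad with a fixed third wavevector would instead change $\sin\theta$ by a factor of 2.8 over this range. The interval over which the wavelength was measured is not reported, so $x_1$ is our choice. Any $x_1$ between 0 and 35~mm gives $16$--$24^\mathrm{o}$ in Eq.~(\ref{eq:mean}).

The attenuation length has the right order of magnitude, but its variation with frequency is underestimated. The vanishing of one wave at each end of the plate agrees with the envelopes measured for the short wavemaker.

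For the threshold at 40~Hz, Eq.~(\ref{eq:Gc}) gives $\Gamma_c=0.87$--$1.02$ for $L=240$~mm and $1.06$--$1.25$ for $L=120$~mm. The lower bound (\ref{eq:deep}), which keeps the finite depth, gives $0.92$ and $1.36$ respectively. The measured value is $1.61$. It respects this bound, and exceeds the line-source value by a factor between 1.3 and 1.9. The measured exponent of $\Gamma_c$ with the depth, $0.5\pm0.1$, lies between that of the line source and that of Eq.~(\ref{eq:deep}).

Two points remain unsettled. First, the published values imply nearly the same threshold for both lengths, whereas Eq.~(\ref{eq:Gc}) gives a difference of about 20\%. Second, the reported wavelength along $y$ is about 6\% longer than $2\pi/k$. This is expected for the edge waves if it was read away from the plate, but not if it was read on the plate itself.

\section{Conclusion}

We have derived the threshold and the critical mode of the cross-waves excited by an immersed plate of finite length. The instability is a backward-wave oscillation limited by dissipation, by diffraction and by the loss through the ends. For a thin, tall plate its threshold is given by Eq.~(\ref{eq:Gc}) for any damping. The critical mode is staggered, and its angle goes from the small value (\ref{eq:th0}) at the plate to the geometrical value (\ref{eq:angle}) far from it. No resonant triad is needed to produce it.

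The theory is linear, and it does not give an accurate threshold for the thick, moderately immersed plate of the existing experiment. Its explanation of the measured angle can however be tested directly. The nodes along the mid-plane should be equally spaced in $x^2$, with spacing $\pi L/k$, rather than in $x$. Halving the length of the plate should double $\tan\theta$ at a given distance. A plate much longer than the attenuation length should show only the small angle $(k\Lambda)^{-1/2}$ near its center.

\end{document}
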